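\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cR}{\mathcal R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\nrm}{\trianglelefteq}

\begin{document}

\title[Monodromy groups of composite rational functions]{Rigid stabilizers of blocks and the size of monodromy groups of composite rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monodromy group of a complex rational function of degree $n$ contains a non-trivial permutation moving at most $C\min\{d,\sqrt n\}$ points. Here $d$ is the largest degree of an indecomposable compositional factor, and $C$ depends only on the largest degree of a compositional factor whose Galois closure has genus at most one. When these two degrees are bounded, the group has order exponential in $n$ and contains direct powers at all scales, as a branch group does. We apply this to decompositions of rational functions and to the factorization of $F(x)-F(y)$.
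\end{abstract}

\maketitle

\section{Introduction}

Consider a complex rational function $F$ of degree $n\geq2$. A rational function $V$ is a {\it factor} of $F$ if $F=U\circ V\circ W$ for some rational functions $U,W$. It is a {\it left} factor if $\deg U=1$, and a {\it right} factor if $\deg W=1$. A function of degree at least two is {\it indecomposable} if it is not a composition of two functions of smaller degree. The monodromy group $G(F)$ permutes the $n$ preimages of a non-critical value, and its imprimitivity systems correspond to the right factors of $F$.

Ritt's theory of polynomial decompositions \cite{ri} rests on the fact that the monodromy group of a polynomial contains an $n$-cycle. Muzychuk and Pakovich \cite{mp} described the lattice of imprimitivity systems of a group containing a permutation with two cycles. They showed by examples that their results fail for three cycles, and proposed to study the general case according to the genus of the Galois closure of $F$. In the general case no distinguished permutation is available, and the question becomes what can be said about $G(F)$ from the sole fact that $F$ is defined on a surface of genus zero.

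For indecomposable functions of large degree the answer is known. The work begun by Guralnick and Thompson \cite{gt}, and continued in particular in \cite{fm}, \cite{gs}, was completed by Neftin and Zieve \cite{nz1}, \cite{nz2}. For a composition, $G(F)$ is a subgroup of the iterated wreath product of the monodromy groups of the factors, and the problem is to decide how small this subgroup can be. It is the whole wreath product for generic compositions of polynomials \cite{od}. For iterates of quadratic polynomials with finite critical orbit one obtains, as a rule, weakly branch groups \cite{bn}. K\"onig, Neftin, and Rosenberg \cite{kn}, \cite{knr} proved that the group is large for compositions of indecomposable polynomials with non-solvable monodromy. Behajaina, K\"onig, and Neftin treated compositions of two indecomposable polynomials \cite{bkn1}, and used the result to solve the Davenport--Lewis--Schinzel problem \cite{bkn2}. As is noted in \cite{bkn2}, no analogue of the results of \cite{knr} was known for solvable monodromy, even in the polynomial case.

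In this paper we prove that $G(F)$ is large for compositions of arbitrary rational functions, of arbitrary length. There is an evident obstruction. Call a rational function {\it hyperbolic} if its Galois closure has genus at least two. Non-hyperbolic functions, such as powers, Chebyshev polynomials, and Latt\`es maps, have very small monodromy groups. Denote by $e(F)$ the largest degree of a non-hyperbolic factor of $F$, and by $d(F)$ the largest degree of an indecomposable factor. Let $\mu(F)$ be the {\it minimal degree} of $G(F)$, that is, the least number of points moved by a non-trivial element. Our main result (Theorem \ref{main}) states that
\begin{equation}\label{eq1}
\mu(F)\leq C\min\{d(F),\sqrt n\},
\end{equation}
{\it where $C$ depends only on $e(F)$}. It follows that
\begin{equation}\label{eq2}
\log_2|G(F)|\geq \frac1C\max\Big\{\frac n{d(F)},\sqrt n\Big\}.
\end{equation}
The exponent $1/2$ cannot be improved in either inequality.

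The central case is that of the class $\cR_e$ of functions with $d(F)\leq e$ and $e(F)\leq e$. Here we prove more, and do not use the classification of finite simple groups. The {\it rigid stabilizer} of a block $B$ is the group of elements of $G(F)$ that fix every point outside $B$. We show that for every $t$ between a constant and $n$ there is a block of size $t$, up to a power of $\log t$, on which the rigid stabilizer has at most a power of $\log t$ orbits (Theorem \ref{scales}). The constants do not depend on $n$. Thus $G(F)$ contains a direct product of at least $n/C$ non-trivial groups with disjoint supports. In particular, $\log|G(F)|$ has the same order of magnitude as for the full wreath product, whatever the coincidences between the critical values of the factors.

These results give analogues of two theorems on polynomials. By a theorem of Engstrom \cite{en}, a polynomial has essentially at most one right factor of each degree. We show that for $F\in\cR_e$ any two right factors are comparable up to a factor of bounded degree, and that $F$ has $O(\log n)$ imprimitivity systems (Corollary \ref{lattice}). Further, Fried \cite{fr} described the factorization of $F(x)-F(y)$ for indecomposable polynomials. We show that for $F\in\cR_e$ every irreducible component of the curve $F(x)=F(y)$, other than the diagonal, is the full preimage of a curve of bounded degree (Corollary \ref{curve}).

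In Section 2 we show that a normal subgroup of $G(F)$ acts almost independently on almost any two of its orbits. In Section 3 we combine this with the fact that a function from $\cR_e$ has only $O(\log n)$ critical values, and construct rigid stabilizers by iterated commutators. The loss in this construction is a power of $\log n$, and this is small enough to be removed by induction on the scale. In Section 4 we add indecomposable factors of large degree, using \cite{nz1}, \cite{nz2}. The Appendix contains examples. We do not compute the constants, and we leave open whether in \eqref{eq1} it suffices to bound the degrees of the non-hyperbolic {\it right} factors.

\section{Normal subgroups of monodromy groups of rational functions}

\subsection{Factors, blocks, and the genus of the Galois closure}

Throughout, $G\leq{\rm Sym}(\Omega)$ is the monodromy group of a rational function $F$ of degree $n$, and $\omega\in\Omega$. Groups act on the right, and logarithms are to the base $2$. The group $G$ acts faithfully on the Galois closure $X$ of $F$, and $F$ is identified with the map $X/G_\omega\to X/G$. Up to M\"obius transformations, the factors of $F$ are the maps $X/H\to X/K$ with $G_\omega\leq H\leq K\leq G$. The monodromy group of such a factor is the group induced by $K$ on the cosets of $H$.

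For a block $B$, its stabilizer $G_B$ induces on $B$ the monodromy group of a right factor of $F$, which we denote by $F_B$. The rigid stabilizer $R(B)$ is normal in $G_B$, so its orbits on $B$ have equal size.

Let $\gamma_1,\dots,\gamma_r$ be the branch cycles of $F$, and $\nu_1,\dots,\nu_r$ their orders. By the Riemann--Hurwitz formula the $\gamma_i$ have $(r-2)n+2$ cycles in total, and $F$ is hyperbolic if and only if $\sum(1-1/\nu_i)>2$. Any sum of this form that exceeds $2$ is at least $2+1/42$. Recall also that a finite group of automorphisms of a surface of genus at most one is either $A_5$ or solvable of derived length at most three.

The first lemma is a version of the fixed point argument of \cite{gt}. The second is due to Pakovich \cite{pa}, and we include its short proof.

\begin{lemma}\label{fix}
If $F$ is hyperbolic, then for some $i$ and some $k$, $1\leq k\leq6$, the permutation $\gamma_i^k$ is non-trivial and fixes at least $n/1008$ points.
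\end{lemma}

\begin{proof}
Set $\nu_i'=\min\{\nu_i,7\}$ and $\varepsilon=\sum(1-1/\nu_i')-2$. The only non-hyperbolic signature with at least three entries that contains $7$ is $(2,2,7)$. Hence $\varepsilon>0$. Therefore $\varepsilon\geq1/42$, and also $\varepsilon\geq r/2-2$, so that $\varepsilon\geq r/168$. The permutation $\gamma_i$ has at most $n/\nu_i'$ cycles of length at least $\nu_i'$. So the total number of the remaining cycles exceeds $\varepsilon n$. Thus some $\gamma_i$ has at least $\varepsilon n/6r\geq n/1008$ cycles of the same length $k<\nu_i'$.
\end{proof}

\begin{lemma}\label{fiber}
Let $H_1,H_2\leq K\leq G$ be such that $H_1H_2=K$ and $X/(H_1\cap H_2)$ has genus zero. If the function $X/H_1\to X/K$ is hyperbolic, then $[K:H_2]\leq84\,[K:H_1]$.
\end{lemma}

\begin{proof}
Let $W_j:X/H_j\to X/K$ have degree $n_j$. Let $c_i$ be the critical values of $W_1$, and $\nu_i$ the orders of its branch cycles. The pullback of $W_1$ by $W_2$ is a rational function of degree $n_1$. A point of $W_2^{-1}(c_i)$ whose multiplicity is not divisible by $\nu_i$ is a critical value of this pullback. Hence $\sum|W_2^{-1}(c_i)|\leq\sum n_2/\nu_i+2n_1$. Since $\sum(n_2-|W_2^{-1}(c_i)|)\leq2n_2$, we obtain $n_2/42\leq2n_1$.
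\end{proof}

\begin{lemma}\label{genus}
Let $H_0\leq Z\nrm H\leq G$. Suppose that $X/H_0$ is the Galois closure of a rational function of degree at most $w$, and that $H/Z$ is neither $A_5$ nor solvable of derived length at most three. Then $[Z:H_0]\leq w\cdot w!$.
\end{lemma}

\begin{proof}
The surface $X/H_0$ covers the sphere with degree at most $w!$ and at most $2w$ critical values. So its genus $g$ satisfies $g-1\leq w\cdot w!$. It covers $X/Z$ with degree $[Z:H_0]$, and $X/Z$ has genus at least two because $H/Z$ acts on it faithfully. Hence $[Z:H_0]\leq g-1$.
\end{proof}

The next lemma is standard in the theory of branch groups (see \cite{gr}).

\begin{lemma}\label{double}
Let $B\subset B^*$ be blocks, $Q$ the group induced on $B^*$, and $R_Q(B)$ the rigid stabilizer of $B$ in $Q$. If the orbits of $R(B^*)$ on $B^*$ have more than $|B|$ points, then $R(B)$ contains the commutator subgroup of $R_Q(B)$.
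\end{lemma}

\begin{proof}
Regard $R(B^*)$ as a normal subgroup of $Q$. It contains an element $h$ with $B^h\cap B=\emptyset$. For $u,v\in R_Q(B)$ the element $u^h$ commutes with $u$ and $v$. Hence $R(B^*)$ contains $[[u,h],v]=[u^{-1}u^h,v]=[u^{-1},v]$, and this element moves only points of $B$.
\end{proof}

\subsection{Transitive normal subgroups which are abelian or semisimple}

Fix $e\geq2$. In Sections 2 and 3 all constants and bounds depend only on $e$, unless stated otherwise. Notice that a factor of a function from $\cR_e$ belongs to $\cR_e$. The monodromy group of such a function embeds in an iterated wreath product of symmetric groups of degree at most $e$, so its simple sections have order at most $e!$.

\begin{proposition}\label{abelian}
If $F\in\cR_e$ and $G$ has a transitive abelian normal subgroup $V$, then $n$ is bounded.
\end{proposition}

\begin{proof}
The group $V$ is regular and coincides with its centralizer. For $g\in G$ set $z(g)=[V:C_V(g)]$. Then $z(gh)\leq z(g)z(h)$, and $g$ has either $0$ or $n/z(g)$ fixed points. So a non-trivial element fixes at most $n/2$ points and has at most $3n/4$ cycles. It follows that $r\leq7$.

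Assume that there is a sequence of such functions with $n\to\infty$. We may assume that all of them are hyperbolic and that $r$ is constant. The monodromy groups are quotients of $\Pi=\langle x_1,\dots,x_r\mid x_1\cdots x_r=1\rangle$, where $x_i\mapsto\gamma_i$. Passing to a subsequence, we may assume that for each $x\in\Pi$ the number $z(x)$ either is bounded or tends to infinity. The elements of the first kind form a normal subgroup $\Pi_0$. Let $o_i\leq\infty$ be the order of $x_i$ in $\Pi/\Pi_0$.

For fixed $l<o_i$ the permutation $\gamma_i^l$ has $o(n)$ fixed points. Hence $\gamma_i$ has at most $n/o_i+o(n)$ cycles, and $\sum(1-1/o_i)\leq2$. Suppose that equality holds. Then each $\gamma_i$ has $n/o_i+o(n)$ cycles. If $o_i$ is finite, all but $o(n)$ points therefore lie in cycles of length $o_i$, and eventually $\gamma_i^{o_i}=1$. Thus $\nu_i\leq o_i$ for all $i$, which contradicts hyperbolicity.

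So $\sum(1-1/o_i)<2$, and $\Pi/\Pi_0$ is finite. Then $\Pi_0$ is finitely generated, and $V_1=C_V(\Pi_0)$ has bounded index in $V$. The monodromy group of the factor $X/G_\omega\to X/G_\omega V_1$ has the regular normal subgroup $V_1$, and its point stabilizer has order at most $[\Pi:\Pi_0]$.

We may therefore choose the sequence so that $|G_\omega|$ is constant, and moreover as small as possible. By Lemma \ref{fix} there is $g\in G_\omega$, $g\neq1$, with $z(g)\leq1008$. The group $V_2=\bigcap_{h\in G_\omega}C_V(g^h)$ has bounded index in $V$. The factors $X/G_\omega\to X/G_\omega V_2$ then form a sequence of the same kind with smaller point stabilizers, a contradiction.
\end{proof}

We call a direct product of non-abelian simple groups {\it semisimple}.

\begin{proposition}\label{semisimple}
If $F\in\cR_e$ and $G$ has a transitive semisimple normal subgroup $N$, then $n$ is bounded.
\end{proposition}

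\begin{proof}
Write $N=N_1\times\dots\times N_q$, where the $N_j$ are minimal normal subgroups of $G$. Since $G=NG_\omega$, the group $G_\omega$ permutes the simple factors of each $N_j$ transitively. So $N_j$ is a minimal normal subgroup of $N_jG_\omega$. It therefore acts faithfully on the cosets of a maximal subgroup of $N_jG_\omega$ containing $G_\omega$. There are at most $e$ such cosets, so $|N_j|\leq e!$. This settles the case $q\leq1$.

Let $q\geq2$, let $P=N_1N_2$, and let $H_0$ be the pointwise stabilizer of the block $\omega^P$. The group $H_0\cap P$ is normal in $PG_\omega$, so it is a product of some of $N_1,N_2$. Since it fixes $\omega$, it is trivial. Thus $H_0\leq Z=C_G(P)$. The group $G/Z$ contains a copy of $P$ and embeds in $\Aut P$. By Lemma \ref{genus}, the number $n\leq[G:Z][Z:H_0]$ is bounded.
\end{proof}

For a finite group $Y$, let $\partial Y$ be the smallest normal subgroup of $[Y,Y]$ with semisimple (possibly trivial) quotient. Let $\ell(Y)$ be the least $j$ with $\partial^jY=1$. The subgroups $\partial^jY$ are characteristic, the operation $\partial$ commutes with epimorphisms, and $\partial^jM\leq\partial^jY$ for $M\nrm Y$. Hence
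$$\ell(M)\leq\ell(Y)\leq\ell(M)+\ell(Y/M),\qquad \ell(Y)\leq\log|Y|.$$
For solvable $Y$, the number $\ell(Y)$ is the derived length.

Now let $F$ be arbitrary. Say that a normal subgroup $N$ of $G$ is {\it admissible} if $F_T\in\cR_e$ for an orbit $T$ of $N$. Then all the groups $\partial^jN$ are admissible. Apply Proposition \ref{abelian} to $X/G_\omega[N,N]\to X/G_\omega N$, and Proposition \ref{semisimple} to $X/G_\omega\partial N\to X/G_\omega[N,N]$. We obtain the following statement.

\begin{corollary}\label{step}
There is a constant $b\geq2$ such that every orbit of an admissible subgroup $N$ splits into at most $b$ orbits of $\partial N$. \qed
\end{corollary}

\begin{lemma}\label{length}
If all composition factors of $Y$ have order at most $e!$, then $\ell(Y)=O(\log^2(2+\log|Y|))$.
\end{lemma}

\begin{proof}
Set $a=\log(2+\log|Y|)$. By Glasby's theorem \cite{gl}, a solvable group of composition length $s$ has derived length $O(\log(2+s))$. So all solvable sections of $Y$ have derived length $O(a)$.

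Let $S_1\times\dots\times S_t$ be the socle of the quotient of $Y$ by its solvable radical, and let $K$ be the kernel of the action of $Y$ on the $t$ factors. The quotient of $K$ by the preimage of the socle embeds in $\prod{\rm Out}(S_i)$, a product of groups of bounded order. Hence $\ell(K)=O(a)$.

By the odd order theorem \cite{ft}, each $|S_i|$ is divisible by $4$, so $|Y|$ is divisible by $4^t$. On the other hand, $Y/K$ permutes $t$ objects faithfully, so its Sylow $2$-subgroup has order at most $2^t$. Thus passing from $Y$ to $Y/K$ at least halves the exponent of $2$ in the order. After $O(a)$ such steps we reach a group of odd order, which is solvable.
\end{proof}

\subsection{Subgroups with large orbits and independence of blocks}

In this subsection $F$ is arbitrary, $N$ is an admissible subgroup of $G$, and $T$ is an orbit of $N$. Say that a subgroup $A\nrm N$ is {\it $j$-large on $T$} if every orbit of $A$ on $T$ is invariant under $\partial^jN$. Such a subgroup has at most $b^j$ orbits on $T$. We stress that $A$ need not be normal in $G_T$, so its orbits need not correspond to any factor of $F$.

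\begin{lemma}\label{top}
There is a constant $c$ with the following property. If $A\nrm N$, $k\geq1$, and $A\,\partial^{ck}N$ has fewer than $2^k$ orbits on $T$, then $A$ is $ck$-large on $T$.
\end{lemma}

\begin{proof}
Set $c=\lceil\log b!\rceil$. Let $\overline T$ be the set of orbits of $A$ on $T$, and $m_j$ the number of orbits of $\partial^jN$ on $\overline T$. It is enough to show that $m_{j+c}\geq2m_j$ whenever $\partial^jN$ acts on $\overline T$ non-trivially.

In this case an orbit of $\partial^jN$ on $\overline T$ has a primitive quotient $P$ with $|P|>1$. The last of the groups $\partial^iN$, $i\geq j$, that acts on $P$ non-trivially is transitive on $P$, and the next one acts trivially. So $|P|\leq b$ by Corollary \ref{step}. Hence $\partial^{j+c}N$ acts trivially on $P$. It is thus intransitive on one orbit of $\partial^jN$ on $\overline T$, and by normality on each of them.
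\end{proof}

Given normal subgroups $A_1,\dots,A_q$ of a group, divide them into pairs, replace each pair by its commutator, and repeat. After $\lceil\log q\rceil$ rounds we obtain a single normal subgroup, contained in every $A_i$. We call it a {\it balanced commutator} of $A_1,\dots,A_q$.

\begin{lemma}\label{comm}
There is a constant $c_1$ with the following property. If $A_1,\dots,A_q\nrm N$ are $j$-large on $T$, then their balanced commutator is $(j+c_1\lceil\log q\rceil)$-large on $T$.
\end{lemma}

\begin{proof}
We may assume that $q=2$. Let $\overline T$ be the set of orbits of $[A_1,A_2]$ on $T$. The actions of $A_1$ and $A_2$ on $\overline T$ commute. Let $O$ be an orbit of $\partial^jN$ on $\overline T$, let $m=|O|$, and let $Y$ be the group induced on $O$ by $\partial^jN$.

The set $O$ is a block of $N$ contained in an orbit of $A_1$, so its stabilizer in $A_1$ is transitive on it. It is also contained in an orbit of $A_2$, so an element of $A_1$ fixing one point of $O$ fixes all of them. Thus $Y$ normalizes a regular group on $O$. A group of order $m$ has at most $m^{\log m}$ automorphisms, and hence $|Y|\leq m^{1+\log m}$.

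Set $k=\ell(Y)$. Then $\partial^{j+k}N$ acts trivially on $O$, so $m\leq b^k$ by Corollary \ref{step}. Lemma \ref{length} now gives $k=O(\log^2(2+k))$, so $k$ is at most a constant $c_1$. The normal subgroup $\partial^{j+c_1}N$ of $N$ fixes a point of $\overline T$, and therefore acts on $\overline T$ trivially.
\end{proof}

Fix $k$ with $2^k>b^4$ and set $j_1=ck$. Let $\Lambda_T$ be the set of orbits of $\partial^{j_1}N$ on $T$, and $K_T$ the kernel of the action of $N$ on $\Lambda_T$. Say that orbits $T,T'$ of $N$ are {\it linked} if $\partial^4N\not\leq K_TK_{T'}$. This relation is symmetric and $G$-invariant.

\begin{proposition}\label{link}
There is a constant $L$ such that every orbit of $N$ is linked to at most $L$ orbits.
\end{proposition}

\begin{proof}
We have $|\Lambda_T|\leq w=b^{j_1}$. If $T'$ is linked to $T$, then $K=K_TK_{T'}$ satisfies $\ell(N/K)>4$, and it is one of at most $2^{w!}$ subgroups of $N$ containing $K_T$. So it suffices to bound, for a fixed $K$ of this kind, the size of the set $\mathcal S$ of all $T'$ with $K_{T'}\leq K$.

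Let $H$ be the normalizer of $K$ in $G$. The orbits of $H$ on $\mathcal S$ correspond to the orbits of $G$ on the pairs $(T',K^g)$ with $K_{T'}\leq K^g$. These in turn correspond to the orbits of $G_T$ on the conjugates of $K$ containing $K_T$. So there are at most $2^{w!}$ of them.

It remains to bound the length of the $H$-orbit of an element $T'\in\mathcal S$. Let $H_0$ be the kernel of the action of $G_{T'}$ on $\Lambda_{T'}$. Then $X/H_0$ is the Galois closure of a factor of degree at most $w$. We have $[H_0,N]\leq H_0\cap N=K_{T'}\leq K$. Hence $H_0$ lies in $H$, and in fact in the centralizer $Z$ of $N/K$ in $H$. The group $H/Z$ embeds in $\Aut(N/K)$, so its order is bounded. It contains the group of inner automorphisms of $N/K$ as a normal subgroup, so $\ell(H/Z)>3$. By Lemma \ref{genus} the index $[H:H_0]$ is bounded. Since $H_0$ stabilizes $T'$, the proof is complete.
\end{proof}

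\begin{proposition}\label{separate}
Let $g\in G$ be such that $T^g$ is not linked to $T$. Let $A$ be the subgroup of $N$ that acts trivially on every orbit of $N$ fixed pointwise by $g$. Then $A$ is $j_1$-large on $T$.
\end{proposition}

\begin{proof}
Clearly $A\nrm N$. For $a\in K_{T^g}$ we have $gag^{-1}\in K_T$ and $a\,ga^{-1}g^{-1}\in A$. Hence $K_{T^g}\leq AK_T$, and so $\partial^4N\leq AK_T$. Thus $A$ has at most $b^4<2^k$ orbits on $\Lambda_T$, and Lemma \ref{top} applies.
\end{proof}

\section{Rigid stabilizers for compositions of functions of bounded degree}

In this section $F\in\cR_e$. In particular, every normal subgroup of $G$ is admissible.

\subsection{Powers of branch cycles and invariant graphs}

\begin{lemma}\label{cut}
Set $\beta=12e\log n$, and suppose that $n>1008\beta$. Then there exist a normal subgroup $M$ of $G$ with at most $1008b\beta$ orbits, and an element $g=\gamma_i^k$, $1\leq k\leq6$, with the following properties.
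\begin{enumerate}
\item[(a)] In any imprimitivity system, at most $\beta$ blocks are preserved by $g$ without being fixed pointwise.
\item[(b)] Let $\mathcal E$ be an imprimitivity system that divides each orbit of $M$ into $y$ blocks, and let $E\subset\mathcal E$ satisfy $|E|<y$. Then every strongly connected $G$-invariant directed graph on $\mathcal E$ has an arc $T\to T'$ such that $T\notin E$, the block $T'$ is fixed pointwise by $g$, and the block $T$ is not.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) holds for every $g=\gamma_i^k$ with $k\leq6$. Indeed, let the imprimitivity system correspond to $F=U\circ V$. The function $V$ is a composition of at most $\log n$ functions of degree at most $e$, so it has at most $2e\log n$ critical values. The cycles of $\gamma_i$ on the blocks correspond to the preimages $p$ under $U$ of the $i$-th critical value of $F$. If a cycle has length $l$, then $\gamma_i^l$ acts on each of its blocks as the local monodromy of $V$ at $p$. So a block counted in (a) lies in a cycle for which $l$ divides $k$ and $p$ is a critical value of $V$. There are at most $6\cdot2e\log n$ such blocks.

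Let $M$ be the first of the groups $\partial^jG$ with more than $1008\beta$ orbits. By Corollary \ref{step} it has at most $1008b\beta$ orbits. The corresponding left factor of $F$ has degree greater than $e$, so it is hyperbolic. By Lemma \ref{fix}, some $g=\gamma_i^k$ moves an orbit $O$ of $M$ and preserves more than $\beta$ orbits. By (a), it fixes some orbit $O'$ pointwise.

Consider a graph as in (b). In its quotient graph on the orbits of $M$, take a shortest directed path from $O$ to $O'$. Since $M$ preserves each of its orbits and permutes the $y$ blocks in it transitively, this path lifts to a path $T_0\to\dots\to T_l$ whose vertices lie in distinct orbits. For a random $h\in M$, the expected number of vertices $T_i^h$ belonging to $E$ is at most $|E|/y<1$. So we may assume that the path avoids $E$. Since $g$ fixes $T_l$ pointwise and moves $T_0$, one of the arcs of this path is as required.
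\end{proof}

\begin{lemma}\label{valency}
If $G$ preserves a connected graph on $\Omega$ of valency at most $v$, then $n$ is bounded in terms of $e$ and $v$.
\end{lemma}

\begin{proof}
We may assume that $n>1008\beta$. Take $g=\gamma_i^k$ from Lemma \ref{cut}, and let $E$ be the set of points moved by $g$ that have a neighbor fixed by $g$.

The orbits of $G$ on the arcs of the graph correspond to components of the curve $F(x)=F(y)$. They have bidegrees $(a,a)$, where the numbers $a$ add up to at most $v$. The normalization of such a component has genus at most $(a-1)^2$, so its first projection has at most $2a^2$ critical values.

Let $\omega$ be a point fixed by $g$ that has a neighbor moved by $g$. It lies in a cycle of $\gamma_i$ of length $l$ dividing $k$, and $\gamma_i^l$ acts non-trivially on its neighbors. So the point of the sphere corresponding to this cycle is a critical value of one of these projections. Hence there are at most $12v^2$ such points $\omega$, and $|E|\leq12v^3$.

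For the partition into points and this set $E$, the conclusion of Lemma \ref{cut}(b) is false. Therefore $n/(1008b\beta)\leq12v^3$.
\end{proof}

\subsection{Blocks with large rigid stabilizers}

We first find one proper block with a large rigid stabilizer. We then find such blocks of all sizes, and finally remove the dependence on $n$.

\begin{proposition}\label{one}
There are constants $n_0,\kappa$ such that for $n\geq n_0$ there is a block $B\neq\Omega$ on which the orbits of $R(B)$ have size at least $n/(\log n)^\kappa>1$.
\end{proposition}

\begin{proof}
Let $L$ be the constant of Proposition \ref{link}, and $L'$ the bound given by Lemma \ref{valency} for $v=L$. Take $M$ and $g$ from Lemma \ref{cut}. Let $N$ be the first of the groups $\partial^jM$ that divides each orbit of $M$ into $y>\beta L'$ orbits. It exists when $n$ is large. By Corollary \ref{step}, the set $\mathcal E$ of orbits of $N$ has $q=O(\log^2n)$ elements.

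Join two elements of $\mathcal E$ if they are linked. The connected components of this graph give an imprimitivity system of $G$. The group induced on a component is the monodromy group of a factor of $F$, so by Lemma \ref{valency} each component has at most $L'$ vertices. Let $E\subset\mathcal E$ be the union of the components whose underlying block is preserved by $g$ but not fixed pointwise. Then $|E|\leq\beta L'<y$ by Lemma \ref{cut}(a).

For $T'\in\mathcal E$, let $N(T')$ be the pointwise stabilizer of $T'$ in $N$. Define a second $G$-invariant graph on $\mathcal E$ by drawing an arc $T\to T'$ if $N(T')$ is {\it not} $j_1$-large on $T$. We claim that it is not strongly connected. Otherwise, take an arc $T\to T'$ provided by Lemma \ref{cut}(b). Since $T\notin E$ and $g$ does not fix $T$ pointwise, $g$ moves the component of $T$ in the first graph. So $T^g$ is not linked to $T$. By Proposition \ref{separate}, the group $N(T')$ is $j_1$-large on $T$, a contradiction.

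In a finite vertex-transitive directed graph, reachability is an equivalence relation. Hence the union $B$ of all vertices reachable from a fixed $T$ is a block, and $B\neq\Omega$. For each $T'$ outside $B$ the group $N(T')$ is $j_1$-large on $T$. A balanced commutator of these groups lies in $R(B)$. By Lemma \ref{comm}, its orbits on $T$ have size at least
$$\frac{n}{q\,b^{\,j_1+c_1\lceil\log q\rceil}},$$
and the denominator is bounded by a power of $\log n$.
\end{proof}

\begin{proposition}\label{many}
There is a constant $\kappa_1$ such that for $n_0\leq t\leq n$ there is a block $B$ with $t/(\log n)^{\kappa_1}\leq|B|\leq t$ on which $R(B)$ has at most $(\log n)^{\kappa_1}$ orbits.
\end{proposition}

\begin{proof}
We may assume that $t<n$. Set $B_0=\Omega$. As long as $|B_i|>t$, apply Proposition \ref{one} to $F_{B_i}$ and denote the resulting block by $B_{i+1}\subsetneq B_i$. The process stops at a block $B=B_q$, where $q\leq\log n$ and $t/(\log n)^\kappa\leq|B|\leq t$.

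Let $A_i$, $0\leq i<q$, be the pointwise stabilizer of $B_i\setminus B_{i+1}$ in $G_{B_{i+1}}$. By construction it has at most $(\log n)^\kappa$ orbits on $B_{i+1}$. The group $A_i\cap G_B$ is normal in $G_B$. Since $B$ is a block, its orbits on $B$ are the non-empty intersections of $B$ with the orbits of $A_i$.

Let $Q$ be the group induced on $B$. By Lemma \ref{top}, applied to $F_B$ with $N=Q$, the images in $Q$ of the groups $A_i\cap G_B$ are $j$-large on $B$ for some $j=O(\log\log n)$. A balanced commutator of the groups $A_i\cap G_B$ fixes every set $B_i\setminus B_{i+1}$ pointwise, so it lies in $R(B)$. By Lemma \ref{comm}, it has at most $b^{\,j+c_1\lceil\log q\rceil}$ orbits on $B$. This number is bounded by a power of $\log n$.
\end{proof}

\begin{theorem}\label{scales}
For every $e$ there are constants $t_0,\kappa_2$ with the following property. Let $F\in\cR_e$ have degree $n$, and let $t_0\leq t\leq n$. Then $G(F)$ has a block $B$ with
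$$t/(\log t)^{\kappa_2}\leq|B|\leq t$$
on which the rigid stabilizer $R(B)$ has at most $(\log t)^{\kappa_2}$ orbits.
\end{theorem}

\begin{proof}
Set $\kappa_2=\kappa_1+1$, and choose $t_0\geq n_0$ so that for all $t\geq t_0$
$$b\,(2\log t)^{\kappa_1}\leq(\log t)^{\kappa_2},\qquad(2\log t)^{2\kappa_2}<t.$$
If $t^2\geq n$, the statement follows from Proposition \ref{many}. So it is enough to deduce the statement for $t$ from the statement for $t^2$, where $t^2<n$.

Let $B^*$ be a block corresponding to $t^2$. The orbits of $R(B^*)$ on $B^*$ have size at least $t^2/(2\log t)^{2\kappa_2}>t$. In particular, $t<|B^*|\leq t^2$. Let $Q$ be the group induced on $B^*$. By Proposition \ref{many}, there is a block $B\subset B^*$ with $t/(2\log t)^{\kappa_1}\leq|B|\leq t$ on which $R_Q(B)$ has at most $(2\log t)^{\kappa_1}$ orbits. By Corollary \ref{step}, applied to $F_B$, the commutator subgroup of $R_Q(B)$ has at most $b(2\log t)^{\kappa_1}$ orbits on $B$. By Lemma \ref{double}, this subgroup is contained in $R(B)$.
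\end{proof}

\begin{corollary}\label{power}
For every $e$ there is a constant $t$ such that, for every $F\in\cR_e$ of degree $n\geq t$, the group $G(F)$ has a block of size at most $t$ with a non-abelian rigid stabilizer. In particular, $G(F)$ has a normal subgroup which is a direct product of at least $n/t$ non-trivial groups with disjoint supports.
\end{corollary}

\begin{proof}
Take $t\geq t_0$ with $t>b(\log t)^{2\kappa_2}$ in Theorem \ref{scales}. The orbits of $R(B)$ on $B$ have more than $b$ points, so $\partial R(B)\neq1$ by Corollary \ref{step}. The required normal subgroup is the product of the conjugates of $R(B)$.
\end{proof}

\section{The minimal degree for arbitrary rational functions}

\subsection{Monodromy groups with large alternating sections}

We use the genus zero case of the classification of Neftin and Zieve (\cite{nz1}, Theorems 1.1 and 1.2, together with \cite{nz2}).

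\begin{theorem}\label{nz}
There is an absolute constant $k_0$ such that the monodromy group of a hyperbolic indecomposable rational function of degree at least $k_0-2$ has a unique minimal normal subgroup, and this subgroup is one of the following: $A_m$ acting on $m$ points, $A_m$ acting on the two-element subsets of these points, or $A_m\times A_m$ acting coordinatewise on $m^2$ pairs.
\end{theorem}

We take $k_0>2\cdot84^2$. In this subsection $k\geq k_0$ is an integer and $e(F)\leq k$. Say that a group is {\it $k$-small} if it has no section isomorphic to $A_{k+1}$. This class of groups is closed under subgroups, quotients, and extensions.

\begin{lemma}\label{small}
Let $N$ be the largest $k$-small normal subgroup of $G$, and $T$ an orbit of $N$. Then $F_T\in\cR_{k^2}$, the group induced on $T$ is $k$-small, and $N$ is the kernel of the action of $G$ on the orbits of $N$.
\end{lemma}

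\begin{proof}
Consider an indecomposable factor $X/H\to X/K$ of $F_T$ of degree greater than $k$, where $G_\omega\leq H<K\leq G_\omega N$. It is hyperbolic, so Theorem \ref{nz} applies. Since $K=G_\omega(K\cap N)$, its monodromy group has a transitive $k$-small normal subgroup. Hence $m\leq k$, the degree is at most $k^2$, and the group, being a subgroup of $S_m\wr S_2$, is $k$-small. Factors of degree at most $k$ also have $k$-small monodromy groups. So $G(F_T)$ is $k$-small. The kernel in question embeds in a power of $G(F_T)$, and hence equals $N$.
\end{proof}

\begin{proposition}\label{alt}
Suppose that $G\neq1$ has no non-trivial $k$-small normal subgroup. Then $G$ acts transitively on a set $\Delta=\Delta_1\sqcup\dots\sqcup\Delta_s$, where $|\Delta_i|=m>k$, and has a normal subgroup $\prod\Alt(\Delta_i)$. Moreover, there is a $G$-equivariant map $\omega\mapsto D(\omega)\subset\Delta$, with $1\leq|D(\omega)|\leq2$, such that:
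\begin{enumerate}
\item[(a)] each group $\Alt(\Delta_i\setminus D(\omega))$ fixes $\omega$;
\item[(b)] each point of $\Delta$ belongs to $D(\omega)$ for at most
$$\min\{336m^2,\ 1008\,d(F),\ \sqrt{8kn}\}$$
points $\omega$;
\item[(c)] if $G_\omega\leq K\leq G_{D(\omega)}$ and $[G_{D(\omega)}:K]>k$, then $[K:G_\omega]\leq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $H=G_\omega$. Let $N_1\times\dots\times N_s$ be a minimal normal subgroup of $G$, where the $N_i$ are simple. They are not $k$-small. For an orbit $I$ of $H$ on the indices set $N_I=\prod_{i\in I}N_i$.

We will use the following observation. Let $U\not\leq H$ be a direct product of simple groups which have a section $A_{k-1}$ and are permuted transitively by $H$. Let $M\geq H$ be a maximal subgroup of $UH$. Then $U$ acts faithfully on the cosets of $M$, and Theorem \ref{nz} applies to the factor $X/M\to X/UH$, with $U$ as the minimal normal subgroup.

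Taking $U=N_I\not\leq H$, we see that $N_i\cong A_m$ with $m>k$. Let $\Delta_i$ be the set of subgroups of index $m$ in $N_i$, so that $N_i=\Alt(\Delta_i)$ and $G$ acts transitively on $\Delta$. Let $D=D(\omega)$ be the union of the orbits of $H$ on $\Delta$ of length at most two. Set $\Delta_I=\bigcup_{i\in I}\Delta_i$ and $D_I=D\cap\Delta_I$.

We have $|D_I|\leq2$. Otherwise $H$ preserves a set consisting either of three or four points of one $\Delta_i$, or of two points in each of two sets $\Delta_i$ interchanged by $H$. The action of $N_IH$ on the orbit of this set is primitive, and it is the monodromy action of a factor of $F$. This contradicts Theorem \ref{nz}.

Next, the group $U=\prod_{i\in I}\Alt(\Delta_i\setminus D)$ lies in $H$. Otherwise, by the observation, the orbits of $M\cap U$ on $\Delta_I\setminus D$ of length at most two would form an $H$-invariant set of one or two points, contrary to the definition of $D$. This proves (a), and shows that $D\neq\emptyset$.

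Fix $\delta\in D$. Let $\delta\in\Delta_i$, $i\in I$, and set $P=N_IH$. Subscripts $\delta$, $i$, $I$, $D$ on $G$, $H$, $P$ will denote stabilizers. We claim that $X/P_\delta$ has genus zero. This is clear if $|D_I|=1$, since then $P_\delta=H$. If $|D_I|=2$, we compare permutation modules, as in \cite{gs}. Let $W$ be the $P_i$-module of functions on $\Delta_i$ with zero sum. Summation over pairs embeds ${\rm Ind}_{P_i}^PW$ in the permutation module of $P$ on the orbit of $D_I$. The latter has no common constituent with $H^1(X,\mathbb C)$, because the stabilizer of $D_I$ contains $H$ and $X/H$ has genus zero. By Frobenius reciprocity, $X/P_\delta$ and $X/P_i$ have the same genus. The map between them has non-abelian monodromy, so this genus is zero.

Since $G_\delta P_i=G_i$, Lemma \ref{fiber} now yields
\begin{equation}\label{eq3}
[G_\delta:P_\delta]=[G_i:P_i]\leq84m.
\end{equation}

Suppose first that $\delta$ can be chosen with $|D_I|=2$. By \eqref{eq3}, we have $[G_I:P]\leq84m$. If $[G_I:P]>k$, then the factor $X/P\to X/G_I$ is hyperbolic. Lemma \ref{fiber}, applied to $P$ and the stabilizer of $D_I$, then gives $m(m-1)/2\leq84^2m$, which is false. So $[G_I:P]\leq k<m$. This forces $D=D_I$, since any other non-empty $D_{I'}$ would be $P$-invariant and would have at least $m$ images under $N_{I'}\leq G_I$. By (a), we have $[P_D:H]\leq2$ and $[P:H]\leq m^2$. Hence $[G_D:H]\leq2k$, which implies (c), and $[P_\delta:H_\delta]\leq2m$. The factor $X/P_D\to X/P$ is indecomposable. Altogether,
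$$n\leq2k|\Delta|^2,\qquad[G_\delta:H_\delta]\leq168m^2,\qquad d(F)\geq m^2/3.$$

Suppose now that $|D_I|\leq1$ for all $I$. Then $H=H_\delta=P_\delta$, and \eqref{eq3} gives
$$n\leq84m|\Delta|\leq2k|\Delta|^2,\qquad[G_\delta:H_\delta]\leq84m,\qquad d(F)\geq m.$$
The points of $D$ lie in distinct sets $\Delta_i$. So the pointwise stabilizer of $D$, which contains $H$, has index at least $m^{|D|-1}$ in $G_\delta$. Therefore $|D|\leq2$. If $|D|=2$, then $[G_D:H]\leq168$, and (c) is vacuous. Let $D=\{\delta\}$, and let $K$ be as in (c). The factor $X/N_iK\to X/G_i$ has degree $[G_\delta:K]>k$, so it is hyperbolic. By Lemma \ref{fiber}, $m\leq84[G_\delta:K]$. Hence $[K:H]\leq84^2\leq k$.

In both cases the number of points counted in (b) equals $n|D|/|\Delta|$. This is at most $2[G_\delta:H_\delta]$ and at most $2n/|\Delta|$, so (b) follows from the displayed inequalities.
\end{proof}

\begin{corollary}\label{round}
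Suppose that the largest $k$-small normal subgroup $N$ of $G$ is intransitive, and let $T$ be an orbit of $N$. Then
\begin{equation}\label{eq4}
\mu(F)\leq(k+1)\,|T|\,\min\{1008\,d(F),\sqrt{8kn}\}.
\end{equation}
Furthermore, there are a block $B\supseteq T$ and at most six subgroups of $G$ such that $T$ has more than $k$ images under each of them, and every orbit of $N$ outside $B$ is fixed pointwise by one of them. The block $B$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $|B|/|T|\leq k_1$, where $k_1=336(3k)^3$;
\item[(ii)] $n/|B|>k$, and $|B'|/|T|\leq k$ for every block $B'$ with $T\subseteq B'\subseteq B$ and $|B|/|B'|>k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{small}, Proposition \ref{alt} applies to the action of $G/N$ on the orbits of $N$. For $\Sigma\subseteq\Delta_i$ with $|\Sigma|>k$, let $J_\Sigma$ be a minimal subgroup of $G$ that maps onto $\Alt(\Sigma)$. By minimality, every proper normal subgroup of $J_\Sigma$ lies in $N$. So $J_\Sigma$ has no non-trivial $k$-small quotient. If $D(T')\cap\Sigma=\emptyset$, then $J_\Sigma$ preserves $T'$ by (a), and hence fixes it pointwise by Lemma \ref{small}. Taking $|\Sigma|=k+1$ and using (b), we obtain \eqref{eq4}. Notice also that if $\Sigma$ meets $D(T)$, then $T$ has more than $k$ images under $J_\Sigma$.

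Let $m\leq3k$. Take as $\Sigma$ the sets $\Delta_i$ that meet $D(T)$. Let $B$ be the union of all $T'$ such that $D(T')$ meets the same sets $\Delta_i$. Then (b) implies (i).

Let $m>3k$. For each $\delta\in D(T)$ take three sets $\Sigma$ of size $k+1$, any two of which intersect in $\{\delta\}$. Let $B$ be the union of all $T'$ with $D(T')=D(T)$. For any other $T'$, the set $D(T')$ misses some $\delta\in D(T)$, and hence misses one of the three corresponding sets. Finally, $D(T)$ has at least $m$ images under $G$, so (c) implies (ii).
\end{proof}

\subsection{The minimal degree and the order of the monodromy group}

\begin{theorem}\label{main}
For every $e$ there is a constant $C$ such that every rational function $F$ of degree $n\geq2$ with $e(F)\leq e$ satisfies
$$\mu(F)\leq C\min\{d(F),\sqrt n\},\qquad\log|G(F)|\geq\frac1C\max\Big\{\frac n{d(F)},\sqrt n\Big\}.$$
\end{theorem}

\begin{proof}
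We may assume that $e\geq k_0$. Let $N$ be the largest $e$-small normal subgroup of $G$, and $T$ an orbit of $N$. By Lemma \ref{small}, $N$ is admissible for the class $\cR_{e^2}$. Let $b,c_1,j_1,L$ be the constants of Section 2 for this class. Set $k=\max\{e,L\}$ and $k_1=336(3k)^3$. Let $t$ be the constant of Corollary \ref{power} for the class $\cR_{k_1^2}$.

If $|T|\leq t\,b^{\,j_1+4c_1}$, then either $T=\Omega$ and $n$ is bounded, or the bound for $\mu(F)$ follows from \eqref{eq4} with $e$ in place of $k$. So assume that $|T|>t\,b^{\,j_1+4c_1}$. We will show that $\mu(F)\leq t$.

First we construct a block $B\supseteq T$ on which the induced group is $k_1$-small. Let $T_1\supseteq T$ be an orbit of the largest $k$-small normal subgroup of $G$. If $T_1=\Omega$, set $B=\Omega$. Otherwise let $B_1\supseteq T_1$ be the block given by Corollary \ref{round}. If it satisfies (i), set $B=B_1$. If it satisfies (ii), repeat the construction for $F_{B_1}$. This gives an orbit $T_2\supseteq T_1$. If $T_2=B_1$, set $B=B_1$. Otherwise let $B\supseteq T_2$ be the block given by Corollary \ref{round} for $F_{B_1}$. Then either $|B|/|T_2|\leq k_1$, or $|B_1|/|B|>k$ and consequently $|B|/|T_1|\leq k$. In all cases $B$ consists of at most $k_1$ translates of $T_1$ or $T_2$. So by Lemma \ref{small} the group $Q$ induced on $B$ is $k_1$-small, and $F_B\in\cR_{k_1^2}$.

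If $B\neq\Omega$, the construction also provides at most twelve subgroups of $G$, where for the second step we take preimages in $G_{B_1}$. Every orbit of $N$ outside $B$ is fixed pointwise by one of them, and $T$ has more than $L$ images under each of them. By Proposition \ref{link}, each of these subgroups contains an element $g$ such that $T^g$ is not linked to $T$. Proposition \ref{separate} associates with these elements at most twelve normal subgroups of $N$ that are $j_1$-large on $T$. Their balanced commutator lies in $R(B)$, and by Lemma \ref{comm} it is $(j_1+4c_1)$-large on $T$. Hence the orbits of $R(B)$ on $B$ have more than $t$ points. This is obviously true for $B=\Omega$ as well.

By Corollary \ref{power}, there is a block $B'\subset B$ of size at most $t$ such that $R_Q(B')$ is non-abelian. By Lemma \ref{double}, $R(B')\neq1$. Thus $\mu(F)\leq t$.

To prove the second inequality, take an element that moves $\mu(F)$ points. Choose its conjugates successively, so that each moves a point fixed by all the previous ones. By transitivity this can be done at least $n/\mu(F)$ times, and each step enlarges the generated subgroup. Hence $\log|G|\geq n/\mu(F)$.
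\end{proof}

\subsection{Decompositions of $F$ and components of the curve $F(x)=F(y)$}

\begin{corollary}\label{lattice}
Let $e(F)\leq e$ and $F=U_1\circ V_1=U_2\circ V_2$. Then there are rational functions $W,\widehat V_1,\widehat V_2$ such that
$$V_1=\widehat V_1\circ W,\qquad V_2=\widehat V_2\circ W,\qquad\min\{\deg\widehat V_1,\deg\widehat V_2\}\leq C\,d(F).$$
If $F\in\cR_e$, then $G(F)$ has at most $C\log n$ imprimitivity systems. Here $C$ depends only on $e$.
\end{corollary}

\begin{proof}
Let $W$ generate the field $\mathbb C(V_1,V_2)$. Cancelling $W$, we may assume that the blocks $B_1,B_2\ni\omega$ corresponding to $V_1,V_2$ meet only in $\omega$, and that $n\geq2$. Take $g\in G$ that moves exactly $\mu(F)$ points, among them $\omega$. If both blocks had more than $\mu(F)$ points, then $g$ would preserve both, and hence would fix $\omega$. So the first statement follows from Theorem \ref{main}.

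Let $F\in\cR_e$. There are at most $1+\log n$ distinct orbits of $\omega$ under the groups $\partial^jG$. For every block $B\ni\omega$, one of these orbits $O$ satisfies $|O|\leq|B|\leq b|O|$. By the first statement, $B\cap O$ has bounded index in both $B$ and $O$. So it suffices to bound, in terms of $e$ and $w$, the number of blocks through $\omega$ that are contained in, or contain, a given block $B_0\ni\omega$ with index at most $w$.

Let $Q$ be the group induced on $B_0$, and $j=\lceil\log w!\rceil$. A block of the first kind is a union of orbits of $\partial^jQ$, and there are at most $b^j$ such orbits. For blocks of the second kind we pass to a left factor and assume that $B_0=\{\omega\}$. Fix $t\geq t_0$ with $t>w(\log t)^{2\kappa_2}$. We may assume that $n\geq t$. Let $B^*\ni\omega$ be the block given by Theorem \ref{scales}. A block through $\omega$ that is not contained in $B^*$ is preserved by $R(B^*)$, so it has more than $w$ points. Thus all blocks of the second kind are subsets of $B^*$.
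\end{proof}

\begin{corollary}\label{curve}
Let $F\in\cR_e$, and let $Z$ be an irreducible component of the curve $F(x)=F(y)$ other than the diagonal. Then there is a decomposition $F=U\circ V\circ W$, with $\deg V$ bounded in terms of $e$, such that $Z$ is the full preimage under $(x,y)\mapsto(W(x),W(y))$ of a component of the curve $V(x)=V(y)$.
\end{corollary}

\begin{proof}
Choose such a decomposition with $\deg V$ minimal. The choice $V=F$ shows that one exists. The component of $V(x)=V(y)$ corresponds to an orbit $\mathcal O$ of $G(V)$ on ordered pairs. Suppose that $\deg V\geq n_0$, and consider the imprimitivity system given by Proposition \ref{one} for $V$.

If the pairs from $\mathcal O$ lie inside its blocks, then $V$ can be replaced by a proper right factor. Otherwise every $(\omega,\omega')\in\mathcal O$ has its entries in distinct blocks $B,B'$. Then $\mathcal O$ contains $\omega^{R(B)}\times\omega'^{R(B')}$. The sets $\omega^{R(B)}$ have more than one point and form an imprimitivity system, so $V$ can be replaced by a proper left factor. Both cases contradict minimality.
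\end{proof}

\section{Appendix}

The examples below show that in Theorem \ref{main} one can neither remove the dependence on $e(F)$ nor improve the exponent $1/2$.

\subsection{Functions with a large non-hyperbolic factor}

Let $F=(z^m-1)^2$, where $m\geq4$ is a power of two. The branch cycles have orders $2$, $m$, $2m$, so $F$ itself is hyperbolic. The monodromy group is contained in $C_m\wr C_2$. It is therefore a $2$-group, and $d(F)=2$. Nevertheless, every non-trivial element moves at least $m=n/2$ points, and $|G(F)|\leq n^2/2$.

\subsection{The symmetric group acting on ordered pairs}

For $m\geq7$ set
$$U=z^{m-1}(z-1),\qquad V=\frac{z^{m-1}-1}{z^m-1},\qquad F=U\circ V.$$
The branch cycles of $U$ are an $m$-cycle, an $(m-1)$-cycle, and a transposition, so $G(U)=S_m$. One checks the well-known identity $U(V(z))=U(zV(z))$. Thus $\mathbb C(z)$ is generated by two distinct roots of the equation $U(x)=F(z)$, and $G(F)$ is $S_m$ acting on the $n=m(m-1)$ ordered pairs of distinct points.

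The subgroups strictly between $S_{m-2}$ and $S_m$ are $S_{m-2}\times S_2$ and two copies of $S_{m-1}$. So every factor of $F$ of degree greater than two has monodromy group $S_m$ or $S_{m-1}$, and $e(F)=2$. On the other hand,
$$\mu(F)=4m-6>\sqrt n,\qquad\log|G(F)|=\log m!=O(\sqrt n\,\log n).$$

\end{document}
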